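\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{condition}{Condition $(*)$}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The fat minor conjecture and planar graphs]
{The fat minor conjecture fails for planar graphs of branch-width at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fat minor conjecture fails for every planar graph of
branch-width at least four. In particular it fails for the cube, which has
tree-width three. We also show that it fails for every quasi-4-connected graph
that has no drawing of a special form in the M\"obius band.
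\end{abstract}
\maketitle

\section{Introduction}

A finite graph $H$ is \emph{compressible} if, for every $K$, the graphs with no
$K$-fat $H$ minor are uniformly quasi-isometric to graphs with no $H$ minor.
The fat minor conjecture of Georgakopoulos and Papasoglu \cite{GP} stated that
every finite graph is compressible. It holds for cycles and stars
\cite{Ma,GP}, for $K_4$ \cite{AJKW} and for $K_{2,t}$ \cite{ADG1}. Davies,
Hickingbotham, Illingworth and McCarty \cite{DHIM} disproved it in general,
which left the problem of deciding which graphs are compressible.

Albrechtsen, Distel and Georgakopoulos \cite{ADG2}, who introduced the term,
showed that the octahedron $K_{2,2,2}$ is incompressible, and so are $K_t$ for
$t\ge 6$ and $K_{s,t}$ for $s,t\ge 4$. Albrechtsen and Davies \cite{AD} proved
a theorem which implies that every graph with a $154\times154$ grid minor is
incompressible. It is not known that a graph with an incompressible minor is
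incompressible. So even among planar graphs these results leave a wide range
undecided.

In this paper we decide the problem for all planar graphs of branch-width at
least four. None of them is compressible.

\subsection{Main results}

A \emph{$K$-fat model} of $H$ in a graph $G$ consists of a connected set $B_x$
for each vertex $x$ of $H$ and a $B_x$--$B_y$ path $P_e$ for each edge $e=xy$.
Any two of these must be at distance at least $K$, unless they are $B_x$ and
$P_e$ with $x\in e$. If such a model exists, $H$ is a \emph{$K$-fat minor} of
$G$. We say that $G$ is \emph{$(M,A)$-quasi-isometric} to $G'$ if there is a map
$\varphi:V(G)\to V(G')$ with $A$-dense image such that
$$M^{-1}d(u,v)-A\le d(\varphi(u),\varphi(v))\le M\,d(u,v)+A
\qquad\text{for all } u,v\in V(G).$$

\begin{Thm}[cf. Theorem \ref{class}]\label{main}
Let $H$ be a planar graph that has the cube or the octahedron as a minor. For
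all $M,A$ there is a finite connected graph $G$ with no $15$-fat $H$ minor such
that every graph to which $G$ is $(M,A)$-quasi-isometric has an $H$ minor.
\end{Thm}

One can replace $15$ by $3$, since $G^{15}$ has no $3$-fat $H$ minor when $G$
has no $15$-fat one \cite[Theorem 3]{DHIM}.

A graph has branch-width at most three if and only if it has none of $K_5$, the
Wagner graph, the cube and the octahedron as a minor \cite{BT}. The first two
are not planar, so Theorem \ref{main} covers exactly the planar graphs of
branch-width at least four. These include all Platonic graphs except $K_4$, all
prisms except the triangular one, and all grids with at least four rows and four
columns.

We do not prove the converse. It would be interesting to know whether every
planar graph of branch-width at most three is compressible.

\subsection{Tree-width}

The cube has tree-width three and no octahedron minor. To our knowledge it is
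the first incompressible graph with either property.

A set $\cH$ of finite graphs is \emph{compressible} if, for every $K$, the
graphs with no $K$-fat minor in $\cH$ are uniformly quasi-isometric to graphs
with no minor in $\cH$. The set of excluded minors for tree-width at most $k$ is
compressible for $k=1$ \cite{Ma,GP} and for $k=2$ \cite{AJKW}. We settle all
other values except $k=3$.

\begin{Cor}\label{tw}
For every $k\ge4$, the set of excluded minors for tree-width at most $k$ is
incompressible.
\end{Cor}

\subsection{Background}

Like the earlier counterexamples, ours are built on the graphs with which
Nguyen, Scott and Seymour \cite{NSS} disproved the coarse Menger conjecture. We
use a variant with a ternary tree in place of their binary tree. Quasi-isometric
images of these graphs contain two disjoint paths that avoid the root, as was
shown in \cite{DHIM}. The idea of controlling how two such paths pair up their
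ends comes from \cite{ADG2}, where it is also proved that the graphs of
\cite{NSS} have no fat octahedron minor. Our Lemma \ref{image} is a version of
those two arguments.

There are two new steps. First, we describe the fat minors that remain when such
a graph is attached to an arbitrary graph. They can all be found after replacing
it by a \emph{strip}, which is built recursively from M\"obius bands. Second, we
use compressibility as a hypothesis that can be applied repeatedly. It forces
the class of $H$-minor-free graphs to be closed under certain local moves, and
these moves generate every grid from a single strip. For planar $H$ this is a
contradiction.

\subsection{M\"obius bands and non-planar graphs}

Following Grohe \cite{Gr}, a simple $3$-connected graph is
\emph{quasi-4-connected} if in every separation $(A_1,A_2)$ of order three one
of $A_1\setminus A_2$ and $A_2\setminus A_1$ has at most one vertex. The cube,
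the Petersen graph and all $4$-connected graphs are examples.

\begin{Def}[M\"obius graph]
A graph $Q$ is a \emph{M\"obius graph} if it has an independent set $I$ of
vertices of degree three with the following property: adding a new vertex
adjacent to all of $V(Q)\setminus I$ gives a graph that embeds in the projective
plane.
\end{Def}

\begin{Thm}\label{nonplanar}
Suppose that $H$ has a quasi-4-connected minor $Q$ that is not a M\"obius graph.
If $H$ is planar or $Q$ is non-planar, then $H$ is incompressible.
\end{Thm}

Taking $Q=H$ gives:

\begin{Cor}
Every compressible quasi-4-connected graph is a M\"obius graph.
\end{Cor}

The Kuratowski graphs $K_5$ and $K_{3,3}$ are M\"obius graphs, and our results
say nothing about them. Theorems \ref{main} and \ref{nonplanar} and Corollary
\ref{tw} are proved in Section \ref{sec-minors}.

\section{Compressible sets of graphs}

Excluded graphs are finite and simple. The graphs we construct are finite and
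may have loops and parallel edges, and graphs that we glue together keep all
their edges. Every graph counts as a subdivision of itself.

\begin{Def}[Cells and strips]\label{cells}
A cell is a graph with three distinguished, pairwise adjacent vertices, its
\emph{corners}. \emph{Cells} and \emph{strips} are generated by the following
rules.
\begin{enumerate}
\item A triangle is a cell.
\item Let $(u_0,w_0),\dots,(u_q,w_q)$ be pairs of distinct vertices, each
obtained from the previous pair by replacing one entry with a vertex not used
before. Assume $u_q\ne u_0$ and $w_q\ne w_0$. For $1\le i\le q$ take a cell
whose corners are the three vertices of
$\Delta_i=\{u_{i-1},w_{i-1},u_i,w_i\}$ and whose other vertices are new. The
union of these cells is a \emph{strip from $(u_0,w_0)$ to $(u_q,w_q)$}. The
pairs are its \emph{rungs}. The $u_i$ form its \emph{upper rail} and the $w_i$
its \emph{lower rail}.
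\item Take a strip as in (2) in which $(u_0,w_q)$ is not a rung. Identify $u_0$
with $w_q$ and add an edge $w_0u_q$. The result is a cell with corners
$u_0,w_0,u_q$, called the \emph{closure} of the strip.
\end{enumerate}
We write $\cM$ for the class of minors of subdivisions of cells.
\end{Def}

A strip from $(a,b)$ to $(c,d)$ is also a strip from $(b,a)$ to $(d,c)$ and from
$(c,d)$ to $(a,b)$. Strips can be concatenated. The rails are paths, so each
factor can be recovered from a concatenation by contracting the rails of the
other factors and deleting edges and vertices. Rule (3) always applies to a
concatenation of two strips. In particular every strip is a subgraph of a cell.

We use only the following consequence of compressibility of a set $\cH$.

\begin{condition}
There are $M,A$ such that every finite connected graph with no $15$-fat minor in
$\cH$ is $(M,A)$-quasi-isometric to a graph with no minor in $\cH$.
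\end{condition}

The purpose of this section is to prove:

\begin{Thm}\label{class}
If $\cH$ satisfies $(*)$ and no member of $\cH$ lies in $\cM$, then no member of
$\cH$ is planar.
\end{Thm}

\subsection{Preliminary lemmas}

Fix an integer $n\ge7$. A \emph{long path} is a path of length $n$ that has been
substituted for an edge.

\begin{Def}[The gadget]
We define a graph $\Gamma_h$ with a \emph{root} and four \emph{terminals}
$s_1,s_2,t_1,t_2$. The graph $\Gamma_0$, called a \emph{hexagon}, is the cycle
$s_1\,v\,t_1\,t_2\,m\,s_2$ with every edge replaced by a long path. Its root is
$v$. For $h\ge1$ take three copies $\Gamma^1,\Gamma^2,\Gamma^3$ of
$\Gamma_{h-1}$, with terminals $s^i_j,t^i_j$, and make the identifications
$$t^i_1=s^{i+1}_2,\qquad t^i_2=s^{i+1}_1\qquad(i=1,2).$$
Add a new root and join it by single edges to the three old roots, its
\emph{children}. The terminals of $\Gamma_h$ are $s_j=s^1_j$ and $t_j=t^3_j$.
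\end{Def}

\begin{Def}[Frames and rooted strips]
A \emph{frame} is a graph $F$ with five distinct marked vertices
$r,s_1,s_2,t_1,t_2$ such that every component contains a marked vertex. To form
$G_n(F)$, replace each edge of $F$ by a long path and attach $\Gamma_n$,
identifying its root with $r$ and its terminals with $s_1,s_2,t_1,t_2$.

A \emph{rooted strip} with root $r$ is the concatenation of a strip from
$(s_1,s_2)$ to $(r,m)$ and a strip from $(r,m)$ to $(t_1,t_2)$. When we write
$F\cup\Sigma$ for a rooted strip $\Sigma$, the two graphs share only the five
marked vertices.
\end{Def}

The graph $G_n(F)$ is connected. The roots of all the copies of the graphs
$\Gamma_h$ in it form a complete ternary tree $\cT$ of height $n$ with root $r$.
Every edge outside $\cT$ lies in a long path.

We record minors as colourings. An \emph{$H$-colouring} of a graph gives some of
its vertices colours in $V(H)$, so that every colour class is non-empty and
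connected, and there is an edge between the classes of any two adjacent vertices
of $H$. It is \emph{tidy} at a non-leaf $v$ of $\cT$ if either at most one child
of $v$ is coloured, or all coloured vertices among $v$ and its children have the
same colour.

The next proof uses the standard device of rerouting the start of a path along a
geodesic.

\begin{Lem}\label{tidy}
If $H$ is a $15$-fat minor of $G_n(F)$, then $G_n(F)$ has an $H$-colouring that
is tidy at every non-leaf of $\cT$.
\end{Lem}

\begin{proof}
Take a $15$-fat model and give $B_x$ colour $x$. For each edge $e=xy$ of $H$,
fix an order of its ends and traverse $P_e$ from $B_x$ to $B_y$. Let $g_6$ be
the last vertex at distance at most $6$ from $B_x$, and let $g_0g_1\dots g_6$ be
a shortest path from $B_x$ to it. Let $P'_e$ be this path followed by the rest
of $P_e$.

Call $g_k$, where $1\le k\le5$, a \emph{peak} if $g_{k-1}$ and $g_{k+1}$ are
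both children of $g_k$. After a peak, a path can only descend in $\cT$ and then
enter a long path. So there is at most one peak, and we can choose $i\in\{2,4\}$
such that neither $g_i$ nor $g_{i+1}$ is a peak. Give $g_1,\dots,g_i$ colour $x$
and give the other inner vertices of $P'_e$ colour $y$.

The paths $P'_e$ are pairwise at distance at least $3$, and $P'_e$ is at
distance at least $9$ from $B_z$ for $z\notin e$. So we have an $H$-colouring.
Moreover, two vertices of different colours at distance at most $2$ both lie in
$B_x\cup P'_e\cup B_y$ for some $e=xy$. The one of colour $x$ is at distance at
most $i$ from $B_x$, and the other is at distance at least $i+1$. Hence both lie
in $\{g_{i-1},g_i,g_{i+1},g_{i+2}\}$.

Suppose that the colouring is not tidy at $v$. Each coloured child of $v$ is
then within distance $2$ of a vertex of another colour. So two children of $v$
lie in $\{g_{i-1},\dots,g_{i+2}\}$, for the same edge $e$. They are at distance
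$2$, and $v$ is their only common neighbour. Thus $v$ is $g_i$ or $g_{i+1}$ and
is a peak, a contradiction.
\end{proof}

\begin{Lem}[Fat minors]\label{fat}
If $H$ is a $15$-fat minor of $G_n(F)$, then $H$ is a minor of a subdivision of
$F\cup\Sigma$ for some rooted strip $\Sigma$.
\end{Lem}

\begin{proof}
We prune $\cT$ from the leaves. At each stage we have a subtree $\cT'$
containing $r$, in which every vertex has no children or three. For each leaf
$v$ of $\cT'$, the copy of $\Gamma_h$ rooted at $v$ has been replaced by a
subdivided rooted strip with the same root and terminals. The current graph has
an $H$-colouring that is tidy at every non-leaf of $\cT'$. A hexagon is a
subgraph of a subdivided rooted strip, so by Lemma \ref{tidy} we can start with
$\cT'=\cT$. The lemma follows once $\cT'=\{r\}$.

Suppose $\cT'\ne\{r\}$, and choose a vertex $v$ whose children $v_1,v_2,v_3$ are
leaves of $\cT'$. In the rest of the proof, strips and cells may be subdivided.
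The rooted strip at $v_i$ consists of a strip $L_i$ ending at a rung $(v_i,m_i)$
and a strip $R_i$ starting there. The rails are exchanged between consecutive
copies, so for $i=1,2$
$$X_i=R_i\cup L_{i+1}\quad\text{is a strip from }(v_i,m_i)\text{ to }
(m_{i+1},v_{i+1}).$$
We replace $L_1\cup X_1\cup X_2\cup R_3$ and the edges $vv_i$ by a single rooted
strip with root $v$. We do not change the colour of $v$, or colour $v$ if it is
uncoloured, so tidiness at the remaining non-leaves is preserved.

\smallskip
\textit{Case 1. The vertex $v$ is coloured, and every coloured child has the
colour of $v$.} Contract the edges $vv_i$. After we add an edge $m_im_{i+1}$,
the strip $X_i$ has become its closure, a cell with corners $v,m_i,m_{i+1}$. So
$L_1$ and these two cells form a strip ending at $(v,m_3)$, which is where $R_3$
starts.

\smallskip
\textit{Case 2. The vertex $v$ is coloured, and some child has a different
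colour.} By tidiness the other two children are uncoloured. By left--right
symmetry we may assume that $v_3$ is uncoloured. Delete the edges $vv_i$.
Identify $v_1$ and $v_2$ to a vertex $p$, and give $p$ the colour of the
coloured child. Remove $v_3$, moving its edges in $X_2$ to $p$ and its edges in
$R_3$ to $v$. Add edges $m_1m_2$ and $m_2m_3$ and a triangle on $p,m_3,v$.

The edge $pv$ takes the place of the edge from $v$ to its coloured child, and
every other edge with two coloured ends survives. So we still have an
$H$-colouring. The strip $L_1$, the closures of $X_1$ and $X_2$, and the new
triangle form a strip whose last rungs are $(p,m_1),(p,m_2),(p,m_3),(v,m_3)$.
Again $R_3$ completes it to a rooted strip.

\smallskip
\textit{Case 3. The vertex $v$ is uncoloured.} Delete the edges $vv_i$. The
union $X=X_1\cup X_2$ is a strip from $(v_1,m_1)$ to $(v_3,m_3)$ with $v_2$ on
its lower rail. We claim that some rung of $X$ does not carry two different
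colours.

Suppose that every rung does. Then $v_1,v_2,v_3$ are all coloured, so by
tidiness they have the same colour, and neither $m_1$ nor $m_3$ has this colour.
Take a shortest path in this colour class from $v_2$ to $\{v_1,v_3\}$. It stays
in $X$, because $X$ is attached to the rest of the graph only at
$v_1,m_1,v_3,m_3$. It starts on the lower rail and ends on the upper rail. So it
has a subpath from one rail to the other with no rail vertex in its interior.
This subpath lies in one of the cells of $X$, and its ends are corners of that
cell. An upper and a lower corner of such a cell always form a rung, and we have
a contradiction.

Let $(u,w)$ be a rung given by the claim. Split $u$ into $u'$ and $u''$, where
$u'$ keeps the edges of the cells before this rung and $u''$ keeps those of the
cells after it. Insert triangles on $u',w,v$ and on $v,w,u''$. This turns
$L_1\cup X\cup R_3$ into a rooted strip with root $v$. If $u$ was coloured, give
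its colour to $u'$, $u''$ and $w$. Otherwise leave $u'$ and $u''$ uncoloured.
The result is an $H$-colouring in which $v$ is uncoloured.
\end{proof}

We turn to quasi-isometric images. Let $\Gamma^1,\Gamma^2,\Gamma^3$ be the three
copies of $\Gamma_{n-1}$ in $G_n(F)$. Put $S^i=\{s^i_1,s^i_2\}$ and
$T^i=\{t^i_1,t^i_2\}$, and let $Y^i$ be $\Gamma^i$ together with the edge
joining its root to $r$.

\begin{Lem}\label{paths}
The following hold, with distances measured in $G_n(F)$.
\begin{enumerate}
\item For $1\le i\le j\le3$, the graph $Y^i\cup\dots\cup Y^j$ contains an
$s^i_1$--$t^j_1$ path and an $s^i_2$--$t^j_2$ path at distance at least $n$ from
each other.
\item If $2R<n$ and $z$ is any vertex, then $\Gamma^i$ contains an $S^i$--$T^i$
path at distance more than $R$ from $z$ and at least $n$ from $r$.
\end{enumerate}
\end{Lem}

\begin{proof}
The hexagons in $\Gamma^i\cup\dots\cup\Gamma^j$ form a chain. Its \emph{bottom
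path} runs along the side $s_2mt_2$ of each hexagon, and passes from one hexagon
to the next along the long path $s_1s_2$ of the next. It joins $s^i_2$ to
$t^j_2$ and misses $\cT$, $s_1^i$ and $t_1^j$. The \emph{top path} follows the
long path from $s^i_1$ to the first leaf of $\cT$ in the chain, then $\cT$ to
the last leaf, then the long path to $t^j_1$. A path from the bottom path to the
top path or to $\cT$ must contain a whole long path. This proves (1).

For (2), note that every vertex of a hexagon is at distance at least $n$ from
$r$. We are done if the ball $B(z,R)$ misses the bottom path of $\Gamma^i$.
Otherwise the ball misses $\cT$. The sides $s_1vt_1$ and $s_2mt_2$ of the
hexagons of $\Gamma^i$ fit together into two disjoint $S^i$--$T^i$ paths. Any
path between these two that uses no edge of $\cT$ contains a long path. So the
ball misses one of them.
\end{proof}

For a frame $F$, let $F^\times$ be obtained from $F-r$ by identifying $s_1$ with
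$t_2$ and $s_2$ with $t_1$. For a permutation $\pi$ of $\{1,2\}$ and
$j\in\{1,2\}$, let $F^{\pi,j}$ be obtained from $F$ by identifying $s_i$ with
$t_{\pi(i)}$ for $i=1,2$ and adding a new edge $rs_j$.

\begin{Lem}[Minors of the image]\label{image}
Let $F$ be a loopless frame, and let $n$ be sufficiently large in terms of $M$,
$A$ and a positive integer $k$. If $G_n(F)$ is $(M,A)$-quasi-isometric to $G'$,
then $G'$ has the following minors:
\begin{enumerate}
\item the graph $F^\times$;
\item one of the four graphs $F^{\pi,j}$, with its new edge replaced by a path
of length $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $G=G_n(F)$ and let $\varphi$ be the quasi-isometry. For each edge $uv$ of
$G$ choose a geodesic in $G'$ from $\varphi(u)$ to $\varphi(v)$. Its length is
at most $L=M+A$. For a subgraph $Y$ of $G$, let $Y^*$ be the union of
$\varphi(V(Y))$ and the geodesics of the edges of $Y$. If $Y$ is connected then
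so is $Y^*$. If $Y_1^*$ meets $Y_2^*$ then
$$d(Y_1,Y_2)\le D,\qquad\text{where } D=M(2L+A).$$

Call \emph{nodes} the vertices of $F$ and the four vertices of $T^1\cup T^2$.
They are pairwise at distance at least $n$. Call \emph{pieces} the graphs
$Y^1,Y^2,Y^3$ and the long paths that replace the edges of $F$. The pieces
partition the edges of $G$ and meet each other only in nodes.

For $z\in V(G)$ put $\beta(z)=G[B(z,D+1)]^*$. The graphs $\beta(z)$ of the nodes
are connected and pairwise disjoint. Contract each of them to a vertex, again
called $z$, and let $G''$ be the resulting minor of $G'$. Write $\widehat Y$ for
the image of $Y^*$ in $G''$, and let $N$ be the ball of radius $k$ around $r$ in
$G''$. Each $\beta(z)$ has diameter bounded in terms of $M,A$. So for large $n$:
\begin{enumerate}
\item[(a)] if $d(Y_1,Y_2)\ge n$, then $\widehat Y_1$ and $\widehat Y_2$ are
disjoint;
\item[(b)] if $d(Y,r)\ge n$, then $\widehat Y$ misses $N$.
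\end{enumerate}
We also have:
\begin{enumerate}
\item[(c)] the image of a piece contains only the nodes of that piece, and the
images of two distinct pieces meet only in nodes.
\end{enumerate}
The first part of (c) follows from (a). For the second, suppose that a vertex
$x$ of $G'$ lies on the geodesics of edges $e_1,e_2$ of distinct pieces. Some
path of length at most $D$ joins an end of $e_1$ to an end of $e_2$, and it
contains a node $z$. Then $e_1$ lies in $B(z,D+1)$, so $x\in\beta(z)$.

A \emph{linkage over $[i,j]$} is a pair of disjoint $S^i$--$T^j$ paths in
$\widehat Y^i\cup\dots\cup\widehat Y^j$. Its \emph{parity} is $0$ if it joins
$s^i_1$ to $t^j_1$, and $1$ otherwise. By Lemma \ref{paths}(1) and (a), there is
a linkage $\Pi^{ij}$ of parity $0$ over every $[i,j]$.

We claim that there is also a linkage $\Lambda^i$ over $[i,i]$ that misses $N$.
Let $x$ be a vertex of $\widehat Y^i$. Then $x$ comes from a subset of
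$\beta(z)$ for some $z\in V(G)$. Apply Lemma \ref{paths}(2) to $z$ with
$R=2D+1$. The resulting path $P$ has $P^*\cap\beta(z)=\emptyset$. So
$\widehat P$ is a connected graph joining $S^i$ to $T^i$ that misses $x$, and it
misses $N$ by (b). Thus no single vertex meets all $S^i$--$T^i$ paths in
$\widehat Y^i-N$, and Menger's theorem gives the claim. Let $\sigma_i$ be the
parity of $\Lambda^i$.

By (c), linkages over consecutive intervals can be concatenated if at most one
of them contains $r$. Each junction adds $1$ to the sum of the parities. So the
following are linkages over $[1,3]$, with the parities shown modulo $2$:
$$
\begin{array}{c|cccc}
\text{linkage}&\Lambda^1\Pi^{23}&\Pi^{12}\Lambda^3&
\Lambda^1\Lambda^2\Pi^{33}&\Lambda^1\Lambda^2\Lambda^3\\ \hline
\text{parity}&\sigma_1+1&\sigma_3+1&\sigma_1+\sigma_2&
\sigma_1+\sigma_2+\sigma_3
\end{array}
$$
If the first three parities are $0$, then $\sigma_1=\sigma_2=\sigma_3=1$ and the
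fourth is $1$. So some linkage over $[1,3]$ has parity $1$.

By (c), the images of the long paths of $F$ contain a subdivision of $F$ that
meets $\widehat Y^1\cup\widehat Y^2\cup\widehat Y^3$ only in the marked
vertices. Contracting the two paths of a linkage of parity $1$ gives (1).

For (2), use the linkage $\Lambda^1\Lambda^2\Lambda^3$, which misses $N$. The
graph $\widehat Y^1\cup\widehat Y^2\cup\widehat Y^3$ is connected, so it
contains a shortest path from $r$ to this linkage. This path has length more
than $k$ and has no vertex of $F$ in its interior. Now contract the two paths of
the linkage.
\end{proof}

From now on fix a set $\cH$ that satisfies $(*)$. Call a graph \emph{safe} if
none of its subdivisions has a minor in $\cH$. Minors and subdivisions of safe
graphs are safe.

\begin{Lem}\label{rule}
Let $F$ be a frame such that $F\cup\Sigma$ is safe for every rooted strip
$\Sigma$. Then $F^\times$ is safe, and so is at least one of the four graphs
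$F^{\pi,j}$.
\end{Lem}

\begin{proof}
Let $F_k$ be obtained from $F$ by subdividing every edge $k$ times. By Lemma
\ref{fat}, no graph $G_n(F_k)$ has a $15$-fat minor in $\cH$. By $(*)$, each is
$(M,A)$-quasi-isometric to a graph with no minor in $\cH$, where $M,A$ do not
depend on $n$ or $k$. Take $n$ large and apply Lemma \ref{image}. We find that
$F_k^\times$ has no minor in $\cH$, and neither has some $F_k^{\pi,j}$ with its
new edge replaced by a path of length $k$. One pair $(\pi,j)$ occurs for
infinitely many $k$. Every subdivision of $F^\times$, or of $F^{\pi,j}$, is a
minor of the corresponding graph once $k$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{class}}

To apply Lemma \ref{rule} repeatedly, we leave room for strips in our graphs.

\begin{Def}[Templates]
A \emph{template} is a graph together with finitely many \emph{slots}
$[a,b;c,d]$, each a list of four distinct vertices. We regard $[a,b;c,d]$,
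$[b,a;d,c]$ and $[c,d;a,b]$ as the same slot. A \emph{filling} adds, for each
slot $[a,b;c,d]$, a strip from $(a,b)$ to $(c,d)$ whose other vertices are new.
We only consider templates whose fillings are connected. A template is
\emph{safe} if all its fillings are safe.
\end{Def}

The following moves preserve safety, because every filling of the new template
is a minor of a filling of the old one.

\begin{itemize}
\item \emph{Split.} Replace $[a,b;c,d]$ by $[a,b;x,y]$ and $[x,y;c,d]$, with
$x,y$ new.
\item \emph{Merge.} The reverse move, when $a,b,c,d$ are distinct and $x,y$ lie
in no edge and no other slot.
\item \emph{Collapse.} Delete a slot $[a,b;c,d]$ and identify $a$ with $c$ and
$b$ with $d$, provided that every other slot keeps four distinct vertices.
\item \emph{Loop.} Replace $[a,b;c,d]$ by $[a,b;x,y]$, $[x,y;z,a]$ and
$[a,z;c,d]$, with $x,y,z$ new.
\end{itemize}

For the loop move, the first two strips and an edge $bz$ form a closure, which
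is a cell with corners $a,b,z$. This cell followed by the third strip is a strip
from $(a,b)$ to $(c,d)$.

The next three lemmas give further moves. They use $(*)$ and nothing else about
$\cH$.

\begin{Lem}[Twist]\label{twist}
Replacing a slot $[a,b;c,d]$ by $[a,b;d,c]$ preserves safety.
\end{Lem}

\begin{proof}
Split the slot into $[a,b;s_1,s_2]$, $[s_1,s_2;r,m]$ and $[r,m;c,d]$. Fill every
slot except the last two of these, in any way, and omit $m$. This gives a frame
$F$ with $(t_1,t_2)=(c,d)$, and $F\cup\Sigma$ is safe for every rooted strip
$\Sigma$. By Lemma \ref{rule}, $F^\times$ is safe. Every filling of the twisted
template is such a graph $F^\times$.
\end{proof}

\begin{Lem}[Detach]\label{detach}
Suppose that a safe template has slots $[a,b;r,m]$ and $[r,m;c,d]$, and that $m$
lies in no edge and no other slot. Replace $r$ in these two slots by a new
vertex $x$, and add an edge $rx$. The resulting template is safe.
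\end{Lem}

The vertex $r$ keeps its edges and its other slots.

\begin{proof}
Split the two slots into
$$[a,b;s_1,s_2],\quad [s_1,s_2;r,m],\quad [r,m;t_1,t_2],\quad [t_1,t_2;c,d].$$
Fill every slot except the middle two and omit $m$. This gives a frame $F$ to
which Lemma \ref{rule} applies, so some $F^{\pi,j}$ is safe.

One pair $(\pi,j)$ works for all fillings. If not, choose for each of the four
pairs a filling for which it fails, and concatenate these fillings slot by slot.
Each of the four fillings is a minor of the concatenation, so all four pairs
fail for the concatenation. This is a contradiction.

For this pair $(\pi,j)$, rename $s_j$ as $x$ and $s_{3-j}$ as $m$. We have shown
that the required template is safe, except that one or both of its two new slots
may be twisted. Lemma \ref{twist} corrects this.
\end{proof}

\begin{Lem}[Chord]\label{chord}
If a safe template has a slot $[a,b;c,d]$, then it remains safe when we add an
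edge $ac$.
\end{Lem}

\begin{proof}
The loop move replaces the slot by
$$[a,b;x,y],\quad [y,x;a,z],\quad [a,z;c,d].$$
The vertex $z$ lies only in the last two slots. Detaching $a$ from them gives
$$[a,b;x,y],\quad [y,x;a',z],\quad [a',z;c,d]\quad\text{and an edge } aa'.$$
Collapse the last slot. We are left with the slots $[a,b;x,y]$ and $[x,y;d,c]$
and the edge $ac$. Merge these slots to $[a,b;d,c]$, and twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Since no member of $\cH$ lies in $\cM$, all cells are safe, and hence so are all
strips.

Fix $\ell\ge1$. For $k\ge0$ let $\Theta_k$ be the following template. It has
slots
$$[x_j,y_j;x_{j+1},y_{j+1}]\qquad(0\le j\le\ell).$$
If $k\ge1$, it also has a $k\times\ell$ grid on further vertices, and the $j$-th
vertex of the last row is adjacent to $x_j$ for $1\le j\le\ell$. The fillings of
$\Theta_0$ are strips, so $\Theta_0$ is safe.

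Suppose that $\Theta_k$ is safe. By Lemma \ref{chord} we may add the edges
$x_jx_{j+1}$ for $1\le j<\ell$. Then $x_1,\dots,x_\ell$ form a new row of the
grid. Each $y_j$ lies in no edge, so by Lemma \ref{detach} we may detach
$x_1,\dots,x_\ell$ in turn from their slots. The result is $\Theta_{k+1}$.

Thus every grid is safe. Every planar graph is a minor of a grid, so no member
of $\cH$ is planar.
\end{proof}

\section{Minors of cells and M\"obius bands}\label{sec-minors}

We show that the quasi-4-connected members of $\cM$ are M\"obius graphs, and
then deduce the results of the introduction. A simple graph of minimum degree at
least three that is a minor of a subdivision of $G$ is a minor of $G$. So we may
ignore subdivisions when we look for quasi-4-connected minors.

If a graph $G$ has three distinguished vertices, let $G^+$ be obtained by adding
a copy of $K_4$ on these three vertices and one new vertex. For a cell, the
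distinguished vertices are its corners. The first lemma is standard.

\begin{Lem}\label{cut}
Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share exactly three vertices. A
quasi-4-connected minor $Q$ of $G$ is a minor of $G_1^+$ or of $G_2^+$.
\end{Lem}

\begin{proof}
Take a $Q$-colouring of $G$, and let $A_i$ be the set of colours that occur in
$G_i$. Then $(A_1,A_2)$ is a separation of $Q$ of order at most three, so we may
assume that $|A_2\setminus A_1|\le1$. Restrict the colouring to $G_1$. The
triangle on the shared vertices keeps the classes connected and keeps all
adjacencies between them. If $A_2\setminus A_1$ contains a colour, then all its
neighbours in $Q$ occur on the shared vertices, and we give this colour to the
new vertex of $G_1^+$.
\end{proof}

\begin{Lem}\label{mobius}
If a quasi-4-connected graph $Q$ is a minor of $C^+$ for some cell $C$, then $Q$
is a M\"obius graph. In particular, every quasi-4-connected member of $\cM$ is a
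M\"obius graph.
\end{Lem}

\begin{proof}
We use induction on the construction of $C$. If $C$ is a triangle then $Q=K_4$.
This is a M\"obius graph, since $K_5$ embeds in the projective plane.

Otherwise $C$ is the closure of a strip with cells $C_1,\dots,C_q$. By induction
we may assume that $Q$ is not a minor of any $C_i^+$. Apply Lemma \ref{cut} to
each $C_i$ in turn. It follows that $Q$ is a minor of the graph $Z$ obtained
from $C^+$ by replacing each $C_i$ with a copy of $K_4$ on its corners and one
new vertex.

The triangles $\Delta_1,\dots,\Delta_q$ of Definition \ref{cells} form a disc.
Together with the triangle on the corners of $C$ they form a M\"obius band,
whose boundary consists of the two rails and the edge $w_0u_q$. So $Z$ embeds in
the M\"obius band with all rail vertices on the boundary. Every other vertex of
$Z$ lies inside one of these triangles and is adjacent only to its three
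corners. Cap the boundary with a disc containing a new vertex adjacent to all
rail vertices. This gives a graph in the projective plane.

Take a $Q$-colouring of $Z$, and let $I$ be the set of colours that occur on no
rail vertex. The class of each colour in $I$ is a single interior vertex, so $I$
is an independent set of vertices of degree three in $Q$. Contracting the colour
classes shows that $Q$, with a new vertex adjacent to all of $V(Q)\setminus I$,
embeds in the projective plane.
\end{proof}

\begin{Lem}\label{cube}
Neither the octahedron nor the cube is a M\"obius graph.
\end{Lem}

\begin{proof}
We use the fact that neither $K_{1,2,2,2}$ nor $K_{4,5}-4K_2$ embeds in the
projective plane \cite{GHW}. The second graph is $K_{4,5}$ minus a matching of
size four.

For the octahedron, $I$ must be empty, and adding the new vertex gives
$K_{1,2,2,2}$.

For the cube we may assume that $I$ is a maximal independent set. Then $I$ is
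either a side of the bipartition or a pair of antipodal vertices. In the first
case, adding the new vertex gives $K_{4,5}-4K_2$. In the second case, after
adding the new vertex, replace each vertex of $I$ by a triangle on its three
neighbours. This operation preserves embeddability in any surface, and it
produces $K_{1,2,2,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cube and the octahedron are quasi-4-connected, so by Lemmas \ref{mobius} and
\ref{cube} neither lies in $\cM$. Since $\cM$ is closed under minors,
$H\notin\cM$. As $H$ is planar, Theorem \ref{class} shows that $\{H\}$ does not
satisfy $(*)$. This is the statement of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonplanar}]
By Lemma \ref{mobius}, $H\notin\cM$. If $H$ is planar we are done by Theorem
\ref{class}. So assume that $Q$ is non-planar, and suppose that $\cH=\{H\}$
satisfies $(*)$.

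Draw the complete graph on $V(H)$ in the plane with finitely many crossings,
each a transversal crossing of two edges. Subdivide the edges so that each
crossing is between edges $ad$ and $bc$, where $a,c,d,b$ are four new vertices
that lie around the crossing in this order. Delete these two edges and put a
slot $[a,b;c,d]$ in their place.

Every filling of this template is a plane graph with cells attached to some of
its triangular faces. By Lemmas \ref{cut} and \ref{mobius}, a quasi-4-connected
minor of a filling is either a M\"obius graph or a minor of a plane graph. So
$Q$ is not such a minor, and the template is safe. By Lemma \ref{twist} it
remains safe when we twist all its slots. But the rails now join $a$ to $d$ and
$b$ to $c$, so every filling contains a subdivision of $H$. This is a
contradiction.
\end{proof}

For example, every graph with a Petersen minor is incompressible. Indeed, an
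embedding of the Petersen graph in the projective plane has six faces by Euler's
formula, so all its faces are pentagons. At least six vertices lie outside any
independent set, so the Petersen graph is not a M\"obius graph.

We finish with the application to tree-width.

\begin{proof}[Proof of Corollary \ref{tw}]
Every cell has tree-width at most four. This follows by induction. For a
closure, take the path of bags $\Delta_i\cup\{u_0,w_0\}$, and attach to the
$i$-th bag a tree-decomposition of the $i$-th cell, at a bag that contains its
corners. Subdividing edges and taking minors preserve the bound, so every graph
in $\cM$ has tree-width at most four.

Let $\cH$ be the set of excluded minors for tree-width at most $k$, where
$k\ge4$. No member of $\cH$ lies in $\cM$. Some member is planar, because large
grids have tree-width more than $k$. By Theorem \ref{class}, $\cH$ does not
satisfy $(*)$.
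\end{proof}

\end{document}
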